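\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\tac}{\mathrm{ac}}
\newcommand{\tsc}{\mathrm{sc}}
\newcommand{\tpp}{\mathrm{pp}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Mixed Spectral Types]{Mixed Spectral Types for\\ Limit-Periodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of the seven possible combinations of absolutely continuous, singular continuous, and pure point spectrum occurs for a dense set of limit-periodic discrete Schr\"odinger operators. The different types occupy disjoint parts of the spectrum, and on the point part every operator in the hull is exponentially localized. There is also a limit-periodic potential that exhibits all three pure types as the coupling constant varies.
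\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the spectral type of the operator
\begin{equation}
(H_Vu)(n)=u(n+1)+u(n-1)+V(n)u(n)
\end{equation}
on $\ell^2(\bbZ)$ when $V$ is \emph{limit-periodic}, that is, a uniform limit of real periodic sequences. The \emph{hull} of $V$ is the closure of its translates in the supremum norm. It is a compact group, and ``almost every'' refers to its Haar measure. All potentials in the hull give the same spectrum. We write $L(E)$ for the Lyapunov exponent.

Before stating the results, we recall what is known. Purely absolutely continuous spectrum occurs for a dense set of aperiodic limit-periodic potentials, by the method of Avron and Simon \cite{AS}. So does purely singular continuous spectrum, even with $L>0$; see Avila \cite{Av} and Damanik and Gan \cite{DG1}. P\"oschel \cite{Po} constructed large limit-periodic potentials with pure point spectrum and exponentially decaying eigenfunctions, and in \cite{DG2} this was extended to the whole hull. Following an announcement of Molchanov and Chulaevsky \cite{MC}, Damanik and Gorodetski \cite{DGo} proved that pure point spectrum occurs for a dense set of potentials. Their theorem gives neither exponential decay nor a statement for every element of the hull.

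In all these results a single type fills the whole spectrum. Whether a limit-periodic operator can have mixed spectral type, and whether the type of $H_{\lambda V}$ can change with $\lambda\neq0$, are among the open problems of the subject; see the survey of Damanik and Fillman \cite{DF}. We answer both questions affirmatively. Our results are:

\begin{enumerate}
\item[(1)] Let $\calT$ be any nonempty subset of $\{\tac,\tsc,\tpp\}$. For a dense set of limit-periodic $V$, the spectrum is a disjoint union of nonempty compact sets $\Sigma_\tau$, $\tau\in\calT$, and is purely of type $\tau$ on $\Sigma_\tau$. This holds for every element of the hull when $\tau$ is $\tac$ or $\tpp$, and for almost every element when $\tau=\tsc$.

\item[(2)] On $\Sigma_{\tpp}$ all eigenfunctions decay exponentially. In particular, taking $\calT=\{\tpp\}$, Anderson localization for every element of the hull occurs for a dense set of potentials, and so for arbitrarily small ones.

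\item[(3)] There is a limit-periodic $V$ such that the almost sure spectral type of $H_{\lambda V}$ is purely absolutely continuous for all small $\lambda$, purely singular continuous for a set of $\lambda$ of positive measure, and pure point for another such set.
\end{enumerate}

These are Theorems~\ref{T4.4} and \ref{T4.5}. The potentials have the form $V_0+\sum_k W_k$, where the \emph{seed} $V_0$ has a long period $N$ and the $W_k$ are very small periodic layers. Bands of the seed whose length is at least a negative power of $N$ hardly feel the layers, and they stay absolutely continuous. At energies where the seed has a tunneling barrier in each period, the same layers destroy the resonances between distant periods. Each layer also contains short repetitions, which it breaks only by an exponentially small amount. Comparing that exponent with the growth rate of solutions decides between point and singular continuous spectrum.

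Section~\ref{s2} treats absolutely continuous spectrum, Section~\ref{s3} the two singular types, and Section~\ref{s4} the seeds. Sections~\ref{s2} and \ref{s4} open with the Floquet theory they need.

To my knowledge, (1) is new except for $\calT=\{\tac\}$ and $\{\tsc\}$. For quasi-periodic potentials, coexistence of spectral types is known; see Bourgain \cite{Bo} and Wang, Xia, You, Zheng, and Zhou \cite{WXYZZ}. Several of our tools are borrowed. The multiscale argument is a one-dimensional version of those in \cite{FMSS,vDK}. Using a hierarchy of small random layers to separate eigenvalues for all phases at once is an idea of Chulaevsky \cite{Ch}, who worked at strong disorder. The exclusion of eigenvalues is Gordon's argument \cite{Go}, and its competition with the Lyapunov exponent is familiar from the almost Mathieu operator \cite{AYZ}. Concatenating periodic potentials with no common spectrum is due to Avila \cite{Av}.

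The sets $\Sigma_\tau$ are separated by gaps, and we do not prescribe their positions. We also do not decide whether eigenvalues in $\Sigma_{\tsc}$ can be excluded on the whole hull when other types are present.

\section{Wide Bands and Absolutely Continuous Spectrum}\label{s2}

We start with a summary of Floquet theory; a reference is \cite[Chapter~7]{Te}. For $x<y$, the transfer matrix is
\begin{equation}
T(y,x)=A(y)\cdots A(x+1),\qquad
A(n)=\begin{pmatrix}E-V(n)&-1\\1&0\end{pmatrix}.
\end{equation}
If $V$ has period $p$, its discriminant $\Delta(E)=\tr T(p,0)$ is a monic polynomial of degree $p$, and $\sigma(H_V)=\Delta^{-1}([-2,2])$. The roots $E_1(\theta)\le\dots\le E_p(\theta)$ of $\Delta(E)=2\cos\theta$ are the eigenvalues of the $p\times p$ Hermitian matrix $H(\theta)$ defined by the boundary condition $u(n+p)=e^{i\theta}u(n)$. Each $E_j$ maps $[0,\pi]$ monotonically onto a \emph{band}, and the $p$ bands have disjoint interiors. Changing $V$ by at most $\delta$ changes each $E_j(\theta)$ by at most $\delta$.

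Let $P_j(\theta)$, $0<\theta<\pi$, be the rank one eigenprojections. The spectral measure of $\delta_n$ is given by
\begin{equation}\label{2.2}
\int f\,d\mu_n=\sum_{j=1}^p\int_0^\pi f(E_j(\theta))\,
\langle\delta_n,P_j(\theta)\delta_n\rangle\,\frac{d\theta}{\pi},
\end{equation}
where $n$ is read modulo $p$ on the right.

A potential of period $p$ also has period $mp$. The new discriminant equals $2\cos m\theta$ where the old one equals $2\cos\theta$. So each band is cut into $m$ bands, with closed gaps at the points $E_j(i\pi/m)$; see \cite[Theorem~2.1]{Si} and its first proof. We need a lower bound on the lengths of the pieces.

\begin{lemma}\label{L2.1}
Suppose the $j$-th band of a potential of period $p$ has length $w$. Then
\begin{equation}\label{2.3}
\abs{E_j'(\theta)}\ge\frac{w\sin\theta}{2p^2},
\end{equation}
and $E_j$ maps any interval of length $s$ in $[0,\pi]$ onto one of length at least $ws^2/(\pi p)^2$. In particular, for the period $q=mp$, the pieces of this band have length at least $w/q^2$.
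\end{lemma}

\begin{proof}
Since $\abs{\Delta}\le2$ on the band, Markov's inequality for polynomials gives $\abs{\Delta'}\le4p^2/w$ there. Differentiating $\Delta(E_j(\theta))=2\cos\theta$ gives \eqref{2.3}. The integral of $\sin\theta$ over an interval of length $s$ in $[0,\pi]$ is at least $1-\cos s\ge2s^2/\pi^2$.
\end{proof}

For the rest of the paper, $N$ is a large even integer and
\begin{equation}
p_k=N^{3^k},\qquad \veps_k=e^{-\sqrt{p_k}}\qquad(k\ge0).
\end{equation}
Thus $p_0=N$ and $p_{k+1}=p_k^3$.

\begin{theorem}\label{T2.2}
The following holds for all large $N$. Let $V_k$ have period $p_k$, with $\|V_{k+1}-V_k\|\le2\veps_k$, and let $V=\lim V_k$. Let $O\subset\bbR$ be open, with $\dist(\partial O,\sigma(H_{V_0}))\ge1/N$. Suppose each band of $V_0$ in $O$ has length at least $N^{-8}$. Then every operator in the hull of $V$ is purely absolutely continuous on $O$.
\end{theorem}

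\begin{proof}
The hull consists of the potentials
\begin{equation}\label{2.5}
V_\omega=\lim_k V_k(\,\cdot+\omega_k),\qquad
\omega=(\omega_k)\in\varprojlim\bbZ/p_k\bbZ.
\end{equation}
Each obeys the same hypotheses, so it suffices to treat $V$.

No band of any $V_k$ meets $\partial O$. We claim that the bands of $V_k$ in $O$ have length at least $p_k^{-8}$. Assume this for $k$, and put $q=p_{k+1}$ and $\delta=2\veps_k$. By Lemma~\ref{L2.1}, the bands in $O$ of $V_k$, viewed with period $q$, have length at least $q^{-14/3}$. The corresponding bands of $V_{k+1}$ have length at least $q^{-14/3}-2\delta\ge q^{-8}$. This proves the claim.

Now view both $V_k$ and $V_{k+1}$ with period $q$, and mark the quantities belonging to $V_{k+1}$ with a tilde. Fix a band in $O$, with index $j$. Let $\Theta=[1/q,\pi-1/q]$ and $Q=q^{13}$. By Lemma~\ref{L2.1}, for $\theta\in\Theta$ we have $\abs{E_j'}\ge1/Q$, and $E_j(\theta)$ is at distance at least $1/Q$ from the ends of its band, hence from all other eigenvalues of $H(\theta)$. The same holds for $\tilde E_j$.

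The matrices $H'(\theta)$ and $H''(\theta)$ have norm $1$ and do not depend on the potential, and $E_j'=\tr(P_jH')$. So the contour integral formula for $P_j$ gives, on $\Theta$ and with absolute constants,
\begin{equation}\label{2.6}
\|P_j'\|+\abs{E_j''}\le CQ,\qquad
\|\tilde P_j-P_j\|+\abs{\tilde E_j'-E_j'}\le C\delta Q.
\end{equation}

The part of \eqref{2.2} that comes from $j$ and $\Theta$ has density $\phi\circ E_j^{-1}$, where
\[
\phi=\frac{\langle\delta_n,P_j\delta_n\rangle}{\pi\abs{E_j'}}.
\]
By \eqref{2.6}, $\abs{\phi'}\le CQ^3$ and $\abs{\tilde\phi-\phi}\le C\delta Q^3$. On $E_j(\Theta)\cap\tilde E_j(\Theta)$, an interval of length at most $\pi$, the inverse functions differ by at most $\delta Q$. So the two densities differ there by at most $C\delta Q^4$. The symmetric difference of the two ranges has measure at most $2\delta$, and both densities are at most $Q$.

Since $\sum_jP_j=1$, the angles outside $\Theta$ carry total mass less than $1/q$. Hence the spectral measures of $\delta_n$ for $V_k$ and $V_{k+1}$, restricted to $O$, differ in total variation by at most
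\[
2/q+Cq\delta Q^4.
\]
This is summable in $k$, so the densities converge in $L^1(O)$. The measures also converge weakly to the spectral measure of $\delta_n$ for $V$, which is therefore absolutely continuous on $O$.
\end{proof}

\section{Barriers and Singular Spectrum}\label{s3}

Next we define the layers. Fix $\beta>0$, put $\veps_k'=e^{-\beta p_k}$, and let
\begin{equation}\label{3.1}
W_k(n)=\veps_k\,\xi_k\bigl(\lfloor n/(4p_k)\rfloor\bigr)+\veps_k'\,\xi_k'(n).
\end{equation}
Here $\xi_k$ has period $p_{k+1}/(4p_k)$ and $\xi_k'$ has period $p_{k+1}$. The values of all these sequences over one period are independent and uniformly distributed in $[0,1]$. The first term in \eqref{3.1} is constant on \emph{runs} of $4p_k$ consecutive sites.

Given a seed $V_0$ of period $N$ and a number $\lambda\in[1,\lambda_*]$, set
\begin{equation}\label{3.2}
V_{k+1}=V_k+\lambda W_k,\qquad V=\lim V_k.
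\end{equation}
We have $\lambda=1$ everywhere except in Theorem~\ref{T4.5}. Define $V_\omega$ by \eqref{2.5}. The map $\omega\mapsto V_\omega$ carries Haar measure to Haar measure. For large $N$,
\begin{equation}\label{3.3}
\lambda\sum_k\|W_k\|\le1/N,\qquad
\|V-V_{k+1}\|\le3\lambda e^{-p_k^{3/2}}\le\tfrac12(\veps_k')^2\le\tfrac12\veps_k^2.
\end{equation}

A \emph{solution} is any sequence obeying $H_Vu=Eu$. For a given potential and energy, call a site $x$ \emph{$(R,\gamma)$-regular} if every solution satisfies
\begin{equation}\label{3.4}
\abs{u(x)}\le\tfrac12e^{-\gamma R}\max_{\abs{y-x}\le R}\abs{u(y)}.
\end{equation}
If all sites within distance $d$ of $x$ are $(R,\gamma)$-regular, then $\lfloor d/R\rfloor+1$ applications of \eqref{3.4} give
\begin{equation}\label{3.5}
\abs{u(x)}\le e^{-\gamma d}\max_{\abs{y-x}\le d+R}\abs{u(y)}.
\end{equation}

We use two conditions on the seed, relative to a compact set $I\subset\bbR$. The first says that there is a barrier in each period, and the second limits the growth of solutions.

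\begin{itemize}
\item[$(B_\gamma)$] For each $E\in I$ there is a $b\in\bbZ$ such that the sites of $b+N\bbZ$ are $(N,\gamma)$-regular for every potential within $1/N$ of $V_0$.
\item[$(G_\Gamma)$] For each $E\in I$ and every potential within $1/N$ of $V_0$, we have $\|T(y,x)\|\le e^{\Gamma(y-x+N)}$ for all $x<y$.
\end{itemize}

\begin{theorem}\label{T3.1}
Let $N$ be large, depending only on $\beta$, $\gamma>0$, and $\lambda_*$. With probability at least $1-1/N$, the following hold for every compact $I$ on which $V_0$ obeys $(B_\gamma)$.
\begin{enumerate}
\item[{\rm(i)}] $L(E)\ge\gamma/4$ for all $E\in I$.
\item[{\rm(ii)}] If $\beta\le10^{-5}\gamma$, then for every $\omega$, the operator $H_{V_\omega}$ has pure point spectrum on $I$, with exponentially decaying eigenfunctions.
\item[{\rm(iii)}] If $V_0$ also obeys $(G_\Gamma)$ on $I$ with $2\Gamma<\beta$, then for almost every $\omega$, the operator $H_{V_\omega}$ is purely singular continuous on $I$.
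\end{enumerate}
\end{theorem}

{\it Remarks.} 1. The event in question is that of Lemma~\ref{L3.2}. The rest of the proof is deterministic.

2. One value of $\beta$ can fall under (ii) on one set of energies and under (iii) on another. When $\lambda=1$, Theorem~\ref{T2.2} applies to the same potential.

\smallskip
For an interval $J=[a,b]\subset\bbZ$, let $H_J$ be the restriction of the operator to $\ell^2(J)$. Call $J$ \emph{$\eta$-resonant} if $\dist(E,\sigma(H_J))<\eta$. If it is not, every solution obeys
\begin{equation}\label{3.6}
\max_J\abs{u}\le\frac2\eta\max\bigl(\abs{u(a-1)},\abs{u(b+1)}\bigr).
\end{equation}

\begin{lemma}\label{L3.2}
For large $N$, with probability at least $1-1/N$, the following holds for all $k$, $\omega$, and $E$. Let $J,J'$ be intervals of at most $p_k$ sites with $\dist(J,J')\le p_{k+1}/2$.
\begin{enumerate}
\item[{\rm(a)}] If $\dist(J,J')\ge4p_k$, they are not both $\veps_k^2$-resonant for $V_\omega$.
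\item[{\rm(b)}] If they are disjoint, they are not both $(\veps_k')^2$-resonant for $V_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\veps=\veps_k$ in case (a) and $\veps=\veps_k'$ in case (b). By \eqref{3.3}, it suffices that the spectra of $H_J$ and $H_{J'}$, for the periodic potential $V_{k+1}$, be at distance at least $3\veps^2$ for all such pairs.

We use the diagonal shift form of the Wegner estimate \cite{St}. In case (a), condition on everything except the variables $\xi_k$ of the runs that meet $J$. In case (b), condition on everything except $\xi_k'(n)$, $n\in J$. This leaves $d\le p_k$ variables. None of them affects $H_{J'}$, because $J\cup J'$ has diameter less than $p_{k+1}-4p_k$. Adding $t$ to all of them adds $\lambda\veps t$ to every eigenvalue of $H_J$.

So the set where a given eigenvalue of $H_J$ is within $3\veps^2$ of a given eigenvalue of $H_{J'}$ meets each line $t\mapsto\xi+t(1,\dots,1)$ in a $t$-interval of length at most $6\veps$. These lines enter $[0,1]^d$ through $d$ faces of unit area, so the set has volume at most $6d\veps$.

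Up to translation by $p_{k+1}$, there are at most $2p_{k+1}^2p_k^2$ pairs of intervals, each with at most $p_k^2$ pairs of eigenvalues. The probability of any failure is thus at most $\sum_k12p_k^{11}(\veps_k+\veps_k')\le1/N$.
\end{proof}

Assume from now on that this event occurs, and fix $\omega$ and $E\in I$. Let $Y_k$ be the union of the $\veps_k^2$-resonant intervals of at most $p_k$ sites. By part (a),
\begin{equation}\label{3.7}
y,y'\in Y_k\quad\Longrightarrow\quad
\abs{y-y'}<6p_k\ \text{ or }\ \abs{y-y'}>p_{k+1}/2.
\end{equation}
Put $R_0=2N$ and $R_k=p_k/100$ for $k\ge1$. We will prove the following by induction.

\begin{itemize}
\item[$(M_k)$] For some $\gamma_k\in[\gamma/4,\gamma/3]$, every site at distance more than $p_k$ from $Y_k$ is $(R_k,\gamma_k)$-regular.
\end{itemize}

The next lemma is the inductive step. It is stated for a general resonance threshold because it will be used twice.

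\begin{lemma}\label{L3.3}
Assume $(M_{k-1})$ and write $R=R_k$. Let the integer $M$ and the number $\eta$ obey
\begin{equation}\label{3.8}
100p_{k-1}\le M\le R/40,\qquad \eta\ge4e^{-\gamma M/8}.
\end{equation}
If $[x-R,x+R]$ contains no $\eta$-resonant interval, then $x$ is $(R,\gamma')$-regular with $\gamma'=\gamma_{k-1}(1-20M/R)$.
\end{lemma}

\begin{proof}
Let $K=[x-R,x+R]$. By \eqref{3.7} and $(M_{k-1})$, there is a site $x_0$ such that all sites of $K$ at distance more than $7p_{k-1}$ from $x_0$ are $(R_{k-1},\gamma_{k-1})$-regular.

Let $Z=[x_0-3M,x_0+3M]$, and let $h(y)$ be the length of the part of the real segment from $x$ to $y$ that lies outside $Z$. Then $h$ is $1$-Lipschitz, $h$ is constant on $Z$, and $h(y)\ge\abs{y-x}-6M$. For a nonzero solution $u$, let $y_*$ maximize
\[
F(y)=\abs{u(y)}e^{-\gamma_{k-1}h(y)}
\]
over the sites of $K$. Note that $F(y_*)>0$. We claim that $\abs{y_*-x}>R-4M$. Suppose not.

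If $\abs{y_*-x_0}>7p_{k-1}$, then $y_*$ is regular. Since $R_{k-1}\le2p_{k-1}$, \eqref{3.4} yields a site $y\in K$ with $F(y)\ge2F(y_*)$, a contradiction.

If $\abs{y_*-x_0}\le7p_{k-1}$, then $Z\subset K$. The interval $[x_0-M,x_0+M]$ contains $y_*$ and is not $\eta$-resonant. All sites within $M/2$ of $x_0\pm(M+1)$ are regular. So \eqref{3.6} and \eqref{3.5} give
\[
\abs{u(y_*)}\le\frac2\eta\,e^{-\gamma_{k-1}M/2}\max_Z\abs{u}\le\frac12\max_Z\abs{u}.
\]
As $h$ is constant on $Z$, this again contradicts maximality.

The claim follows, and therefore
\[
\abs{u(x)}=F(x)\le F(y_*)\le e^{-\gamma_{k-1}(R-10M)}\max_K\abs{u}.
\]
Since $e^{-10\gamma_{k-1}M}\le\frac12$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3.1}]
We first prove $(M_0)$. A site $x\notin Y_0$ either is one of the barrier sites given by $(B_\gamma)$ or lies in the interval between two consecutive ones. In the second case that interval is not $\veps_0^2$-resonant. In both cases, by \eqref{3.4} and \eqref{3.6},
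\[
\abs{u(x)}\le e^{2\sqrt N-\gamma N}\max_{\abs{y-x}\le2N}\abs{u(y)}.
\]
So $(M_0)$ holds with $\gamma_0=\gamma/3$.

For $k\ge1$, apply Lemma~\ref{L3.3} with $\eta=\veps_k^2$ and $M=\lceil p_k^{2/3}\rceil$. These satisfy \eqref{3.8} for large $N$, and $\gamma_k=\gamma_{k-1}(1-O(p_k^{-1/3}))$. The product of all these factors exceeds $3/4$ for large $N$. Thus $(M_k)$ holds for every $k$.

\smallskip
(i) By \eqref{3.7} and $(M_k)$, there is an $(R_k,\gamma/4)$-regular site $x$. Applying \eqref{3.4} to the solution with $u(x)=1$ and $u(x+1)=0$, we find a transfer matrix of length at most $R_k$ and norm at least $e^{\gamma R_k/4}$. On the other hand, the hull is uniquely ergodic, so Furman's theorem \cite{Fu} gives, for each $\delta>0$,
\[
\|T(y,x)\|\le C_\delta e^{(L(E)+\delta)(y-x)}
\]
uniformly in $x<y$. Letting $k\to\infty$ gives $L(E)\ge\gamma/4$.

\smallskip
(ii) Apply Lemma~\ref{L3.3} with $\eta=(\veps_k')^2=e^{-2\beta p_k}$ and $M=\lfloor p_k/4000\rfloor$. Condition \eqref{3.8} holds because $\beta\le10^{-5}\gamma$, and $\gamma'\ge\gamma/8$. So if $x$ is not $(R_k,\gamma/8)$-regular, then $[x-R_k,x+R_k]$ contains an $(\veps_k')^2$-resonant interval. By Lemma~\ref{L3.2}(b), two such sites are at distance at most $p_k/50$ or more than $p_{k+1}/3$.

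Let $u$ be a nonzero, polynomially bounded solution. After a translation, $u(0)\neq0$. By \eqref{3.4}, the site $0$ is not $(R_k,\gamma/8)$-regular once $k$ is large. Hence every site $z$ with $p_k/50<\abs z\le p_{k+1}/3$ is. Given $y$ with $\abs y$ large, choose $k$ with $p_k/10\le\abs y<p_{k+1}/10$. Then \eqref{3.5} with $d=\abs y/2$ gives
\[
\abs{u(y)}\le e^{-\gamma\abs y/16}\max_{\abs z\le2\abs y}\abs{u(z)}.
\]
So $u$ decays exponentially. Almost every energy, with respect to the spectral measure, admits a nonzero polynomially bounded solution \cite{CFKS}. This proves (ii).

\smallskip
(iii) By (i) and the Ishii--Pastur theorem, which says that there is almost surely no absolutely continuous spectrum where $L>0$ \cite{CFKS}, we need only exclude eigenvalues.

Consider the event that the residue of $\omega_{k+1}$ modulo $4p_k$ lies in $[p_k,2p_k)$. Given $\omega_k$, it has probability $1/4$, and $\omega_k$ determines the earlier events. So for almost every $\omega$ it occurs for infinitely many $k$.

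For such a $k$, write $p=p_k$. The interval $\omega_{k+1}+[-p,2p]$ lies in one run. So on $[-p,2p]$, the potential $V_\omega$ is within $2\lambda e^{-\beta p}$ of a potential $\tilde V$ of period $p$, namely $V_k(\,\cdot+\omega_k)$ plus a constant. Condition $(G_\Gamma)$ applies to both. By telescoping, their transfer matrices from $0$ to $-p$, $p$, and $2p$ differ by at most
\[
4\lambda p\,e^{-\beta p}e^{2\Gamma(p+N)},
\]
which tends to $0$ as $k\to\infty$. For $\tilde V$, these matrices are $B^{-1}$, $B$, and $B^2$, with $\det B=1$. The Cayley--Hamilton theorem gives
\[
\max(\|B^{-1}v\|,\|Bv\|,\|B^2v\|)\ge\tfrac12\|v\|
\]
for all $v$. Hence, for $E\in I$, no nonzero solution tends to zero at both ends.
\end{proof}

\section{Seeds and Coexistence}\label{s4}

It remains to find seeds with the required kinds of energies near a given potential $U$ of period $p$. We first collect the formulas we need.

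Let $T=T(p,0)$ and $\Delta=\tr T$ be computed for $U$. Let $\rho^{\pm1}$ be the eigenvalues of $T$, with $\abs\rho\ge1$. The Lyapunov exponent $L_U=p^{-1}\log\abs\rho$ is continuous on $\bbR$ and vanishes exactly on $\sigma(H_U)$. We have
\begin{equation}\label{4.1}
T^m=s_mT-s_{m-1},\qquad
s_m=\frac{\rho^m-\rho^{-m}}{\rho-\rho^{-1}},\qquad
\abs{s_m}\le m\abs\rho^m.
\end{equation}
The lower left entry $g(E)$ of $T$ is a monic polynomial of degree $p-1$. It has one zero in the closure of each bounded gap, where closed gaps are counted. The lower left entry of $T^m$ is $gs_m$; this is the factorization used in the second proof of \cite[Theorem~2.1]{Si}.

Adding $t$ to the potential at the site $mp$ replaces $T^m$ by
\[
X_t=\begin{pmatrix}1&-t\\0&1\end{pmatrix}T^m.
\]
So the discriminant of $U+t\chi_{mp\bbZ}$ is
\begin{equation}\label{4.2}
\Delta_{m,t}=\rho^m+\rho^{-m}-tgs_m.
\end{equation}

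\begin{lemma}\label{L4.1}
Let $I$ be compact and $\kappa>0$.
\begin{enumerate}
\item[{\rm(a)}] If $L_U>\kappa$ on $I$, there are $\delta,C>0$ such that, for $E\in I$ and any $V$ with $\abs{V-U}\le\delta$ on $[x-d,x+d]$, all solutions obey
\[
\abs{u(x)}\le Ce^{-\kappa d}\max_{\abs{y-x}\le d+1}\abs{u(y)}.
\]
\item[{\rm(b)}] If $L_U<\kappa$ on $I$, there are $\delta,C>0$ such that, for $E\in I$ and any $V$ with $\abs{V-U}\le\delta$ on $(x,y]$, we have $\|T(y,x)\|\le Ce^{\kappa(y-x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Green's function of $H_U$ is built from the two Floquet solutions and decays at the rate $L_U(E)$. So it is bounded, uniformly on $I$, in the algebra norm $\sup_x\sum_y\abs{G(x,y)}e^{\kappa\abs{x-y}}$. By a Neumann series, the same holds for the potential equal to $V$ on $[x-d,x+d]$ and to $U$ elsewhere. Apply its resolvent to $(H-E)(\chi_{[x-d,x+d]}u)$, which is supported at $x\pm d$ and $x\pm(d+1)$.

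(b) By \eqref{4.1}, there is an $n$ such that all transfer matrices of $U$ of length $n$ have norm less than $e^{\kappa n}$ on $I$. This persists under small perturbations. Now cut $(x,y]$ into blocks of length $n$.
\end{proof}

The first kind of seed has a barrier at every energy.

\begin{lemma}\label{L4.2}
Let $I$ be compact and $\delta>0$. There are $\gamma>0$ and, for all large multiples $N$ of $2p$, potentials $Z_N$ of period $N$ with $\|Z_N\|<\delta$, such that $U+Z_N+t\chi_{N\bbZ}$ obeys $(B_\gamma)$ on $I$ for every $t$.
\end{lemma}

\begin{proof}
Fix $E\in I$. Choose $\abs c<\delta/2$ so that either $E-c\notin\sigma(H_U)$, or $\rho(E-c)=e^{i\theta}$ with $\theta/\pi$ irrational. In the second case $g(E-c)\neq0$, and
\[
\Delta_{m,\delta/2}(E-c)=2\cos m\theta-\frac{\delta g(E-c)}{2\sin\theta}\,\sin m\theta
\]
exceeds $2$ for some $m$. In either case, $E$ is in the resolvent set of a periodic potential at distance less than $\delta$ from $U$.

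By compactness, there are such potentials $U_1,\dots,U_r$ and a $\kappa>0$ such that the compact sets $I\cap\{L_{U_i}\ge2\kappa\}$ cover $I$. Cut $[1,N]$ into $r$ blocks of length at least $\lfloor N/r\rfloor$, let $Z_N=U_i-U$ on the $i$-th block, and extend periodically. Apply Lemma~\ref{L4.1}(a) to $U_i$ at the middle of the $i$-th block, with $d=\lfloor N/(3r)\rfloor$. This gives $(B_\gamma)$ with $\gamma=\kappa/(4r)$. The intervals used do not meet $N\bbZ$.
\end{proof}

The second kind has two impurities in each period. For $t_1,t_2\ge0$ and $N=2mp$, put
\begin{equation}\label{4.3}
U^{(N)}=U+t_1\chi_{mp+N\bbZ}+t_2\chi_{N\bbZ}.
\end{equation}
On $\bbR\setminus\sigma(H_U)$, define
\[
a(E)=\frac{g(E)}{\rho-\rho^{-1}},\qquad F_t=\{E: ta(E)=1\}.
\]
Each $F_t$ is finite, since its points solve $t^2g^2=\Delta^2-4$. The function $a$ tends to $0$ at $\pm\infty$, so it is bounded outside any neighborhood of $\sigma(H_U)$. Hence $F_t$ lies in any given neighborhood of $\sigma(H_U)$ when $t$ is small.

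\begin{lemma}\label{L4.3}
Fix $t_1,t_2\ge0$ and let $F=F_{t_1}\cup F_{t_2}$. Each of the following holds for all large $N=2mp$.
\begin{enumerate}
\item[{\rm(i)}] The spectrum of $H_{U^{(N)}}$ lies in any given neighborhood of $\sigma(H_U)\cup F$.
\item[{\rm(ii)}] Its bands that miss a given neighborhood of $F$ have length at least $N^{-8}$.
\item[{\rm(iii)}] It meets $\sigma(H_U)$ and, if $t_i>0$, any given neighborhood of $F_{t_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For matrices of determinant one, $\tr XY=\tr X\tr Y-\tr XY^{-1}$. Since $X_{t_2}X_{t_1}^{-1}$ is unipotent, the discriminant of $U^{(N)}$ is
\begin{equation}\label{4.4}
D=\Delta_{m,t_1}\Delta_{m,t_2}-2.
\end{equation}
Off $\sigma(H_U)$, \eqref{4.2} reads
\begin{equation}\label{4.5}
\Delta_{m,t}=\rho^m(1-ta)+\rho^{-m}(1+ta).
\end{equation}

Let $O$ be an open neighborhood of $F$. At a boundary point of $\sigma(H_U)$, the function $\rho-\rho^{-1}$ vanishes like a square root, so $\abs a$ tends to $0$ or $\infty$. It follows that there is a $c>0$ with
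\[
\abs{1-t_ia}\ge c(1+t_i\abs a)\quad\text{on }\bbR\setminus(\sigma(H_U)\cup O),\qquad i=1,2.
\]
On that set, $\abs\rho^m>3/c$ implies $\abs{\Delta_{m,t_i}}>2$ for both $i$, and so $\abs D>2$. Therefore
\begin{equation}\label{4.6}
\abs\rho^m\le C\quad\text{on }\sigma(H_{U^{(N)}})\setminus O,
\end{equation}
with $C$ independent of $m$. This proves (i).

By \eqref{4.1} and \eqref{4.6}, at these energies the transfer matrices of $U$ of length at most $N$ have norm $O(N)$. Those of $U^{(N)}$ then have norm $O(N^3)$. Differentiating the product that defines $D$ gives $\abs{D'}=O(N^7)$. Since $D$ varies by $4$ over a band, (ii) follows.

At a point of $\sigma(H_U)$ where $\rho=e^{i\pi/m}$, we have $s_m=0$ and $D=2$. This gives the first part of (iii). Above $\sigma(H_U)$, the function $a$ is positive. It tends to $\infty$ at the top of the spectrum, where $g\neq0$, and to $0$ at $\infty$. So if $t_i>0$, then $1-t_ia$ changes sign at some point of $F_{t_i}$. By \eqref{4.5}, $\Delta_{m,t_i}$ has zeros that converge to this point, and $D=-2$ at those zeros.
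\end{proof}

\begin{theorem}\label{T4.4}
Let $\calT\subset\{\tac,\tsc,\tpp\}$ be nonempty. There is a dense set of limit-periodic $V$ for which $\sigma(H_V)$ is a disjoint union of nonempty compact sets $\Sigma_\tau$, $\tau\in\calT$, such that:
\begin{enumerate}
\item[{\rm(i)}] every operator in the hull is purely absolutely continuous on $\Sigma_{\tac}$;
\item[{\rm(ii)}] almost every operator in the hull is purely singular continuous on $\Sigma_{\tsc}$;
\item[{\rm(iii)}] every operator in the hull has pure point spectrum on $\Sigma_{\tpp}$, with exponentially decaying eigenfunctions.
\end{enumerate}
The Lyapunov exponent is bounded away from zero on $\Sigma_{\tsc}$ and $\Sigma_{\tpp}$.
\end{theorem}

\begin{proof}
Let $U$ have period $p$, and let $0<\delta<1$. We choose a seed with $\|V_0-U\|<2\delta$, and define $V$ by \eqref{3.2} with $\lambda=1$, on the event of Lemma~\ref{L3.2}. In each case the multiple $N$ of $2p$ is chosen last. The spectra of $H_V$ and $H_{V_0}$ are within Hausdorff distance $1/N$.

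\smallskip
{\it Case 1: $\calT=\{\tpp\}$ or $\{\tsc\}$.} Let $I=[-\|U\|-4,\|U\|+4]$, and let $V_0=U+Z_N$ and $\gamma$ be given by Lemma~\ref{L4.2}. For $\{\tpp\}$, take $\beta=10^{-5}\gamma$. For $\{\tsc\}$, note that $(G_\Gamma)$ holds with $\Gamma=\log(2\|U\|+8)$, and take $\beta=3\Gamma$. Theorem~\ref{T3.1} applies.

\smallskip
{\it Case 2: $\tac\in\calT$.} We take $V_0=U^{(N)}$.

If $\tpp\in\calT$, fix $t_2\in(0,\delta)$ and a compact neighborhood $I_{\tpp}$ of $F_{t_2}$ that misses $\sigma(H_U)$. Choose $\kappa>0$ with $L_U>\kappa$ on $I_{\tpp}$, and set
\begin{equation}\label{4.7}
\gamma=\kappa/6,\qquad\beta=10^{-5}\gamma.
\end{equation}
Lemma~\ref{L4.1}(a), with $x=\lfloor N/4\rfloor$ and $d=\lfloor N/5\rfloor$, gives $(B_\gamma)$ on $I_{\tpp}$ for large $N$, whatever the value of $t_1$. If $\tpp\notin\calT$, put $t_2=0$, $I_{\tpp}=\emptyset$, and $\beta=1$.

If $\tsc\in\calT$, now choose $t_1\in(0,\delta)$ so small that $F_{t_1}$ misses $I_{\tpp}$ and $L_U<\beta/4$ on $F_{t_1}$. Let $I_{\tsc}$ be a compact neighborhood of $F_{t_1}$ that has the same two properties and misses $\sigma(H_U)$. As before, $(B_{\gamma'})$ holds on $I_{\tsc}$ for some $\gamma'>0$ independent of $N$. Using Lemma~\ref{L4.1}(b) between the impurities, we get
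\[
\|T(y,x)\|\le C^{1+(y-x)/N}e^{\beta(y-x)/4}
\]
on $I_{\tsc}$, for all potentials within $1/N$ of $V_0$. So $(G_{\beta/3})$ holds there for large $N$. If $\tsc\notin\calT$, put $t_1=0$ and $I_{\tsc}=\emptyset$.

Let $I_{\tac}=\bbR\setminus(I_{\tpp}\cup I_{\tsc})$. Its boundary misses $\sigma(H_U)\cup F$. By Lemma~\ref{L4.3}(i) and (ii), Theorem~\ref{T2.2} applies with $O=I_{\tac}$. Theorem~\ref{T3.1} applies on $I_{\tpp}$ and $I_{\tsc}$. The sets $\Sigma_\tau=\sigma(H_V)\cap I_\tau$ are compact, and for $\tau\in\calT$ they are nonempty by Lemma~\ref{L4.3}(iii).

\smallskip
{\it Case 3: $\calT=\{\tsc,\tpp\}$.} Choose $t_2$, $I_{\tpp}$, $\gamma$, and $\beta$ as in \eqref{4.7}, and put $t_1=0$. Let $I_{\tsc}$ be a compact neighborhood of $\sigma(H_U)$ that misses $I_{\tpp}$ and on which $L_U<\beta/4$. Let $V_0=U^{(N)}+Z_N$, where $Z_N$ comes from Lemma~\ref{L4.2} for the set $I_{\tsc}$ and a bound $\delta'<\delta$.

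We take $\delta'$ less than half of each tolerance in Lemma~\ref{L4.1} for the sets $I_{\tpp}$ and $I_{\tsc}$. Then $(B_\gamma)$ holds on $I_{\tpp}$ and $(G_{\beta/3})$ holds on $I_{\tsc}$, as in Case~2. Lemma~\ref{L4.2} gives $(B_{\gamma'})$ on $I_{\tsc}$ for some $\gamma'>0$.

We also take $\delta'$ so small that the $2\delta'$-neighborhoods of $\sigma(H_U)$ and $F_{t_2}$ lie in $I_{\tsc}$ and $I_{\tpp}$, respectively. By Lemma~\ref{L4.3}(i) and (iii), for large $N$ the spectrum of $H_V$ lies in $I_{\tsc}\cup I_{\tpp}$ and meets both sets. Theorem~\ref{T3.1} completes the proof.
\end{proof}

Last, we vary the coupling constant.

\begin{theorem}\label{T4.5}
There is a $\Lambda>6$ with the following property. For every $\delta>0$, there are a limit-periodic $V$, a number $\lambda_0>0$, and a set $\mathcal E\subset\bbR$ of measure less than $\delta$, such that:
\begin{enumerate}
\item[{\rm(i)}] for $\abs\lambda\le\lambda_0$, every operator in the hull of $\lambda V$ is purely absolutely continuous;
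\item[{\rm(ii)}] for $\lambda\in[5,6]\setminus\mathcal E$, almost every one is purely singular continuous;
\item[{\rm(iii)}] for $\lambda\in[\Lambda,\Lambda+1]\setminus\mathcal E$, every one has pure point spectrum, with exponentially decaying eigenfunctions.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ have period $N$, with $S=0$ on $[1,N/2]$ and $S=1$ on $[N/2+1,N]$. Put $\beta=7$ and $V=S+\sum_kW_k$. Then $\lambda V$ is given by \eqref{3.2} with seed $\lambda S$.

By Lemma~\ref{L2.1}, the bands of the zero potential, viewed with period $N$, have length at least $4/N^2$. So for $\abs\lambda\le\lambda_0=N^{-3}$, those of $\lambda S$ have length at least $N^{-8}$. Theorem~\ref{T2.2} with $O=\bbR$ gives (i), for every realization of the layers.

Let $\lambda\ge5$. Every real $E$ is at distance at least $\lambda/2$ from one of the two values of $\lambda S$. On the corresponding half period, for any potential within $1/4$ of $\lambda S$, solutions obey
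\[
\abs{u(n)}\le(\lambda/4-1/8)^{-1}\max(\abs{u(n-1)},\abs{u(n+1)}).
\]
Iterating from the middle of the half period, we see that for large $N$, the seed obeys $(B_{\gamma(\lambda)})$ on every compact set, where
\[
\gamma(\lambda)=\tfrac15\log(\lambda/4-1/8)>0.
\]

For $\lambda\in[5,6]$, the spectrum lies in $[-3,9]$, where $(G_3)$ holds, and $2\cdot3<\beta$. Choose $\Lambda$ with $10^{-5}\gamma(\Lambda)\ge7$, and put $\lambda_*=\Lambda+1$. By Theorem~\ref{T3.1}, the conclusions in (ii) and (iii) hold at each $\lambda$ for which the event of Lemma~\ref{L3.2} occurs. By Fubini's theorem, there is a realization of the layers for which that event fails only on a subset $\mathcal E$ of $[5,6]\cup[\Lambda,\Lambda+1]$ of measure at most $2/N$. Take $N>2/\delta$.
\end{proof}

\end{document}
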